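\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,times}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\PR}{\mathcal{PR}}
\newcommand{\strat}{\mathbf{s}}
\newcommand{\RAT}{\mathit{RAT}}
\newcommand{\SRAT}{\mathit{SRAT}}
\newcommand{\CCBR}{\mathit{CCBR}}
\newcommand{\NSD}{\mathit{NSD}}
\newcommand{\NUD}{\mathit{NUD}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\rank}{\mathrm{rank}}

\title{Translucent Players in Infinite Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A translucent player may expect the others to react if she changes her
strategy. Halpern and Pass proved that, in finite games, \emph{common
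counterfactual belief of rationality} (CCBR) characterizes iterated deletion
of minimax dominated strategies. We remove the finiteness assumption. If
beliefs need only be finitely additive, their characterization holds in every
bounded game, with $\omega$ rounds of deletion. If beliefs are countably
additive, it fails as stated, and a transfinite version holds in every game.

For games with Borel payoffs, we show that the deletion ends within $\omega_1$
rounds, that the surviving set is analytic, and that CCBR can be realized on a
standard Borel state space. These bounds are sharp. CCBR is satisfiable in
every compact game with upper semicontinuous payoffs, although such a game may
have no rationalizable strategy. Finally, when the players of a finite game
can randomize, the set of mixed strategies consistent with CCBR is
semialgebraic, and is determined by finitely many mixtures of two pure
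strategies.
\end{abstract}

\section{Introduction}

Two rival firms must decide how much research to do, knowing that the results
will become public. A firm that chooses level $x\in[0,1]$ bears a net cost of
$2x$ and confers a benefit of $x$ on its rival, so its payoff is $y-2x$ when
the rival chooses $y$. There is one further option. A firm can do no research
and set itself up to \emph{copy}. This pays $1$ if the rival does any research
at all, and $-1$ otherwise.

Suppose that plans can leak, so that the firms are \emph{translucent} in the
sense of Halpern and Pass \cite{HP}. A firm might then do research because it
fears that, if it stopped, its rival would stop too. Which choices can be
justified in this way? The appropriate epistemic condition is CCBR: each
player is rational, believes that the others would be rational whichever
strategy she chose, believes that they would hold such beliefs themselves, and
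so on. The main theorem of \cite{HP} says that, in a finite game, the
strategies consistent with CCBR are those left by repeatedly deleting any
strategy whose best payoff is below the worst payoff of another.

Let us apply this procedure to the firms. Level $0$ guarantees a payoff of
$0$, and nothing guarantees more. The first round therefore leaves the levels
in $[0,1/2]$, together with copying. The $k$th round leaves $[0,2^{-k}]$ and
copying. Thus level $0$ and copying survive every finite round. But a firm
that is sure that its rival does no research will not copy. So the theorem is
false for this game, unless a firm can be certain, for every $k$, that its
rival's level lies in $(0,2^{-k}]$. A finitely additive belief can have this
property; a countably additive belief cannot.

Our goal is to determine what CCBR implies when strategy sets are infinite, as
they are whenever players choose prices, quantities, or mixed strategies. We
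write $\omega$ and $\omega_1$ for the first infinite and the first uncountable
ordinal. The results are as follows.
\begin{itemize}
\item With countably additive beliefs, CCBR characterizes transfinite deletion
of minimax dominated strategies in \emph{every} game
(Theorem~\ref{thm:main}). With finitely additive beliefs, it characterizes
exactly $\omega$ rounds of the Halpern--Pass procedure in every bounded game
(Theorem~\ref{thm:fa}).
\item In general, any ordinal number of rounds may be needed. In a game with
Borel payoffs, however, $\omega_1$ rounds suffice and the surviving set is
analytic (Theorem~\ref{thm:borel}). The beliefs that justify it can be given
by Borel maps on a standard Borel space (Theorem~\ref{thm:borelstructure}).
Examples show that these conclusions are sharp.
\item In compact games with upper semicontinuous payoffs, some strategy
profile is always consistent with CCBR. If payoffs are continuous, $\omega$
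rounds suffice, and the two kinds of belief give the same answer
(Theorem~\ref{thm:compact}).
\item In the mixed extension of a finite game, the deletion can go on for
infinitely many rounds, but its outcome has a finite description that can be
computed (Theorem~\ref{thm:mixed}).
\end{itemize}

The model and the notion of minimax domination are from \cite{HP}. As that
paper reports, Salcedo independently found a similar characterization, using
the action-dependent conjectures of Spohn \cite{Spohn}. Capraro and Halpern
\cite{CH} applied translucency to social dilemmas, and Fourny \cite{Fourny}
related CCBR to superrationality. To our knowledge, CCBR has been
characterized only for finite games.

Much more is known when players are opaque. There, the classical
characterization of common belief of rationality \cite{BD,TW} also fails to
carry over directly: Lipman \cite{Lipman} showed that $\omega$ rounds of
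deletion may not be enough. Deletion in general games has been studied by
Dufwenberg and Stegeman \cite{DS}, by Chen, Long, and Luo \cite{CLL}, and by
Apt and Zvesper \cite{AZ}. The monotone fixed-point argument that we use in
Section~\ref{sec:char} is standard in this literature. Echenique and
Friedenberg \cite{EF} study the deletion of dominated mixed strategies.

The closest precedents for our results on Borel games are due to Arieli
\cite{Arieli} and Zoble \cite{Zoble}. Arieli proved a tight bound of
$\omega_1$ rounds for rationalizability in games with bounded
\emph{continuous} payoffs on Polish spaces. Zoble showed that the surviving
set is analytic, and is characterized by common belief in the universal type
space, whenever the relation between strategies and justifying beliefs is
analytic. He also showed that the best-response relation can be complete
coanalytic for payoffs of Baire class two, and his treatment of general Borel
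games uses determinacy hypotheses. Translucent rationality likewise quantifies
over all deviations, and moreover asks for a rational response to each one, so
these results do not apply to it directly. Nevertheless, we can handle all
Borel payoffs in ZFC. The reason is that all of a player's deviations can be
summarized by a single payoff threshold. The key step is to show that this
threshold cannot jump at stage $\omega_1$. For this we use a boundedness
argument of a kind familiar from the theory of inductive definitions
\cite{CM}.

\section{Counterfactual Structures for Infinite Games}

A \emph{game} $\Gamma$ has a set $I$ of at least two players and, for each
$i\in I$, a nonempty strategy set $\Sigma_i$ and a utility function
$u_i:\Sigma\to\R$, where $\Sigma=\prod_j\Sigma_j$. Any of these sets,
including $I$, may be infinite. The game is \emph{bounded} if each $u_i$ is.
Given a family $Z=(Z_i)_{i\in I}$ with $Z_i\subseteq\Sigma_i$, we write
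$Z_{-i}=\prod_{j\ne i}Z_j$. Inclusions between families are componentwise, and
we sometimes identify a family with its product.

Probabilities are assumed only to be finitely additive unless we say
otherwise. A probability is \emph{certain of} a set if that set contains a
measurable set of probability $1$. We write states as $w$, keeping $\omega$
for the ordinal.

A \emph{counterfactual structure appropriate for $\Gamma$} is a tuple
$M=(\Omega,\mathcal F,\strat,f,(\PR_i)_{i\in I})$. Here $\mathcal F$ is a
$\sigma$-algebra on the state space $\Omega$, $\strat(w)\in\Sigma$ is the
profile played at $w$, and $\PR_i(w)$ is a probability on $\mathcal F$. The
state $f(w,i,\sigma)$ is the one that would result if $i$ switched to $\sigma$
at $w$. For all $w$, $i$, and $\sigma\in\Sigma_i$, we require that
\begin{enumerate}
\item $\PR_i(w)$ is certain of
$\{w':\strat_i(w')=\strat_i(w),\ \PR_i(w')=\PR_i(w)\}$;
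\item $\strat_i(f(w,i,\sigma))=\sigma$ and $f(w,i,\strat_i(w))=w$;
\item the maps $f(\cdot,i,\sigma)$ and $u_i(\sigma,\strat_{-i}(\cdot))$ are
measurable.
\end{enumerate}
The \emph{counterfactual belief} $\PR^c_{i,\sigma}(w)$ is the image of
$\PR_i(w)$ under $f(\cdot,i,\sigma)$. By the first two conditions, it equals
$\PR_i(w)$ when $\sigma=\strat_i(w)$. The structure is \emph{strongly
appropriate} if each $\PR^c_{i,\sigma}(w)$ is certain of
$\{w':\PR_i(w')=\PR^c_{i,\sigma}(w)\}$. It is \emph{countably additive} if
each $\PR_i(w)$ is. We consider structures that are not countably additive
only for bounded games, where all the expectations below exist.

At state $w$, player $i$ expects strategy $\sigma$ to yield
\[
U_i(w,\sigma)=\int u_i(\sigma,\strat_{-i}(\cdot))\;d\PR^c_{i,\sigma}(w).
\]
We say that $\RAT_i$ holds at $w$ if these expectations are all defined and
finite, and $\strat_i(w)$ maximizes $U_i(w,\cdot)$. We say that
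$B_i^*\varphi$ holds at $w$ if, for every $\sigma\in\Sigma_i$,
$\PR^c_{i,\sigma}(w)$ is certain of the set of states where $\varphi$ holds.
Let $\SRAT_i^0$ hold everywhere, and define
\[
\SRAT_i^{k+1}=\RAT_i\wedge B_i^*\Big(\bigwedge_{j\ne i}\SRAT_j^k\Big).
\]
Finally, $\CCBR_i$ holds where $\SRAT_i^k$ holds for all $k\in\N$, and $\CCBR$
holds where $\CCBR_i$ holds for all $i$. For finite games and structures,
these are the definitions of \cite{HP}.

\section{Characterizing CCBR in Arbitrary Games}\label{sec:char}

\subsection{Transfinite Minimax Domination}

When best and worst payoffs need not be attained, minimax domination splits
into two notions.

\begin{definition}
Given a family $Z$, let
\[
A_i(Z)=\{c\in\R:\text{for every }\sigma'\in\Sigma_i\text{ there is }
\tau'\in Z_{-i}\text{ with }u_i(\sigma',\tau')\le c\}.
\]
Strategy $\sigma\in\Sigma_i$ is \emph{minimax dominated} with respect to $Z$
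if there is no $\tau\in Z_{-i}$ with $u_i(\sigma,\tau)\in A_i(Z)$. It is
\emph{uniformly minimax dominated} with respect to $Z$ if, for some
$\sigma'\in\Sigma_i$,
\[
\inf_{\tau\in Z_{-i}}u_i(\sigma',\tau)>\sup_{\tau\in Z_{-i}}u_i(\sigma,\tau),
\]
where $\inf\emptyset=+\infty$ and $\sup\emptyset=-\infty$.
\end{definition}

A player who expects a payoff in $A_i(Z)$ can be deterred from every switch by
some response in $Z_{-i}$. The set $A_i(Z)$ is upward closed, so it is empty,
a half-line, or $\R$. A strategy is minimax dominated if each payoff that it
can yield is beaten for sure by some strategy. In finite games, both notions
agree with that of \cite{HP}. In general, the dominating strategy must be
allowed to depend on the payoff. For instance, a strategy whose possible
payoffs are the numbers in $(-1,0)$ is minimax dominated if the player can
also obtain any negative constant, although no one of those constants
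dominates it.

Let $\Phi_i(Z)$ be the set of strategies in $\Sigma_i$ that are not minimax
dominated with respect to $Z$. Both $A_i(Z)$ and $\Phi_i(Z)$ are increasing in
$Z$.

\begin{definition}
Let $\NSD^0=\Sigma$ and $\NSD^{\alpha+1}=\Phi(\NSD^\alpha)$, and take
intersections at limit ordinals. Since $\Phi$ is monotone, this sequence is
decreasing. The \emph{length} of $\Gamma$ is the least $\alpha$ with
$\NSD^{\alpha+1}=\NSD^\alpha$, and $\NSD^\infty$ is the family at that stage.
Define the decreasing sequence $\NUD^\alpha$, for $\alpha\le\omega$, in the
same way, using uniform minimax domination.
\end{definition}

Call $Z$ \emph{self-supporting} if $Z\subseteq\Phi(Z)$. A profile is
\emph{minimax rationalizable} if it belongs to a self-supporting family.

\begin{proposition}\label{pro:gfp}
$\NSD^\infty$ is the largest self-supporting family. It is also the outcome of
every process that starts from $\Sigma$, deletes some of the currently minimax
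dominated strategies at each step, takes intersections at limits, and stops
when no such strategy remains.
\end{proposition}

\begin{proof}
By monotonicity and transfinite induction, no member of a self-supporting
family is ever deleted in such a process. The family at which the process
stops is itself self-supporting, and so is the largest one. The sequence
$\NSD^\alpha$ is one such process.
\end{proof}

The game in the introduction has length $\omega+1$. The next example, to which
we return later, shows that every length occurs.

\begin{example}\label{ex:relation}
Let $R$ be a binary relation on a set $X$. Consider a symmetric two-player
game with strategy set $X\cup\{*\}$. Strategy $*$ always pays $0$. Strategy
$x\in X$ pays $0$ against $y$ if $xRy$, and a negative amount against every
other strategy. Then $*$ is never deleted, and $A_i(\NSD^\alpha)=[0,\infty)$
for all $\alpha$. So $x$ survives $\alpha+1$ rounds iff some $y$ with $xRy$
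survives $\alpha$ rounds.

It follows that $x$ is never deleted if it begins an infinite $R$-chain.
Otherwise, it is deleted in round $r(x)+1$, where
$r(x)=\sup\{r(y)+1:xRy\}$. If $X$ is an ordinal $\gamma$ and $R$ is $>$, the
length is $\gamma$.
\end{example}

\subsection{From Structures to Strategies and Back}

The first lemma says what rationality rules out.

\begin{lemma}\label{lem:sound}
Suppose that $\RAT_i\wedge B_i^*\varphi$ holds at $w$, and that
$\strat_{-i}(w')\in Z_{-i}$ at every state $w'$ satisfying $\varphi$. Then
$\strat_i(w)$ is not uniformly minimax dominated with respect to $Z$. If the
structure is countably additive, then $\strat_i(w)\in\Phi_i(Z)$.
\end{lemma}

\begin{proof}
Let $\sigma=\strat_i(w)$ and $c=U_i(w,\sigma)$. All of $i$'s counterfactual
beliefs at $w$ are certain that the others play in $Z_{-i}$. Hence, for every
$\sigma'$,
\[
\sup_{\tau\in Z_{-i}}u_i(\sigma,\tau)\ge c\ge U_i(w,\sigma')\ge
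\inf_{\tau\in Z_{-i}}u_i(\sigma',\tau).
\]
Under countable additivity, a function that is almost surely strictly below
$c$ has expectation strictly below $c$, and similarly for ``above.'' So there
is $\tau\in Z_{-i}$ with $u_i(\sigma,\tau)\ge c$, and for each $\sigma'$ there
is $\tau'\in Z_{-i}$ with $u_i(\sigma',\tau')\le c$. Thus $c\in A_i(Z)$, and
therefore $u_i(\sigma,\tau)\in A_i(Z)$.
\end{proof}

For the converse, we use one construction three times. It develops the idea,
from \cite{HP}, of giving each player her own copy of the counterfactual
states. Fix a probability $\lambda$ on all subsets of $\N$. This will be
either the point mass $\delta_0$ or, in a bounded game, the $\{0,1\}$-valued
probability given by a nonprincipal ultrafilter.

A \emph{conjecture system} gives each player $j$ a nonempty set $T_j$ of
\emph{types}. Each type $t\in T_j$ has a strategy $\hat t\in\Sigma_j$ and, for
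each $\sigma\in\Sigma_j$, a sequence $g(t,\sigma)=(g(t,\sigma)_m)_{m\in\N}$ of
elements of $T_{-j}$. The sequence describes whom she expects to face if she
plays $\sigma$. We apply the hat componentwise to profiles of types, and put
\[
V(t,\sigma)=\int u_j\big(\sigma,\widehat{g(t,\sigma)_m}\big)\,d\lambda(m).
\]
Let $L_j^0=T_j$. Let $L_j^{k+1}$ consist of the types $t\in T_j$ such that,
for all $\sigma\in\Sigma_j$,
\[
V(t,\sigma)\le V(t,\hat t)\quad\text{and}\quad
\lambda\{m:g(t,\sigma)_m\in L^k_{-j}\}=1.
\]

\begin{lemma}\label{lem:build}
For every conjecture system, there is a strongly appropriate structure whose
state space contains $T=\prod_jT_j$, such that at each state $\vec t\in T$,
player $j$ plays $\hat t_j$ and satisfies $\SRAT_j^k$ if $t_j\in L_j^k$. If
$\lambda=\delta_0$, all beliefs are point masses.
\end{lemma}

\begin{proof}
Let $\Omega$ be the disjoint union of $T$ and the sets
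\[
\Omega_j=T_j\times\Sigma_j\times(T_{-j})^{\N}\times\N\qquad(j\in I),
\]
with all subsets measurable. At $\vec t\in T$, each player $j$ \emph{has type}
$t_j$. At $(t,\sigma,y,m)\in\Omega_j$, the players other than $j$ have the
types listed in $y_m$, and $j$ has no type.

Define $j$'s \emph{record} at $w$ to be $(t,\hat t,g(t,\hat t))$ if she has
type $t$ at $w$, and $(t,\sigma,y)$ if $w=(t,\sigma,y,m)\in\Omega_j$. Let
$\pi_j[t,\sigma,y]$ be the image of $\lambda$ under the map
$m\mapsto(t,\sigma,y,m)\in\Omega_j$. If $j$'s record at $w$ is $(t,\sigma,y)$,
set
\[
\strat_j(w)=\sigma,\qquad \PR_j(w)=\pi_j[t,\sigma,y],\qquad
f(w,j,\sigma')=
\begin{cases}
w&\text{if }\sigma'=\sigma,\\
(t,\sigma',g(t,\sigma'),m)&\text{otherwise.}
\end{cases}
\]
Here $m$ is the last coordinate of $w$ if $w\in\Omega_j$, and is $0$
otherwise.

The probability $\pi_j[t,\sigma,y]$ is certain that $j$'s record is
$(t,\sigma,y)$, and the record determines her strategy and beliefs. So the
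structure is appropriate. The image of $\pi_j[t,\sigma,y]$ under
$f(\cdot,j,\sigma')$ is itself if $\sigma'=\sigma$, and is
$\pi_j[t,\sigma',g(t,\sigma')]$ otherwise. Since the image is again of this
form, the structure is strongly appropriate.

If $j$ has type $t$ at $w$, then
$\PR^c_{j,\sigma'}(w)=\pi_j[t,\sigma',g(t,\sigma')]$ for every $\sigma'$,
including $\hat t$. Thus $U_j(w,\sigma')=V(t,\sigma')$, and $j$'s
counterfactual belief about the others' types is the image of $\lambda$ under
$m\mapsto g(t,\sigma')_m$. Induction on $k$ now shows that $\SRAT_j^k$ holds
at every state where $j$ has a type in $L_j^k$.
\end{proof}

\subsection{Characterizing Transfinite Minimax Domination}

\begin{theorem}\label{thm:main}
For every game $\Gamma$ and profile $\vec\sigma$, the following are
equivalent:
\begin{enumerate}
\item[(a)] $\vec\sigma\in\NSD^\infty$;
\item[(b)] $\vec\sigma$ is minimax rationalizable;
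\item[(c)] some strongly appropriate structure, in which all beliefs are point
masses, has a state where $\vec\sigma$ is played and $\CCBR$ holds;
\item[(d)] for each $i$, some countably additive appropriate structure has a
state where $i$ plays $\sigma_i$ and $\CCBR_i$ holds.
\end{enumerate}
Moreover, for $k\in\N$, $\sigma_i\in\NSD_i^k$ iff some countably additive
appropriate structure has a state where $i$ plays $\sigma_i$ and $\SRAT_i^k$
holds.
\end{theorem}

\begin{proof}
Proposition~\ref{pro:gfp} gives the equivalence of (a) and (b), and (c)
clearly implies (d).

\paragraph{(a) $\Rightarrow$ (c):}
Take $\lambda=\delta_0$. The types of $j$ are the pairs $t=(\sigma,k)$ with
$k\in\N\cup\{\infty\}$ and $\sigma\in\NSD_j^k$. We put $\hat t=\sigma$ and
call $k$ the \emph{level} of $t$. Types of level $0$ have arbitrary
conjectures.

If $k\ge1$, then $\sigma\in\Phi_j(\NSD^{k-1})$, where $\infty-1=\infty$. So we
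can choose $\tau^{\sigma'}\in\NSD^{k-1}_{-j}$, for each $\sigma'\in\Sigma_j$
including $\sigma$, such that
$u_j(\sigma',\tau^{\sigma'})\le u_j(\sigma,\tau^\sigma)$ for all $\sigma'$.
Let $g(t,\sigma')$ be the constant sequence whose value is the profile of
types of level $k-1$ that play $\tau^{\sigma'}$. By induction on $r\in\N$,
every type of $j$ of level at least $r$ is in $L_j^r$. Now apply
Lemma~\ref{lem:build}, and take the state where each $j$ has type
$(\sigma_j,\infty)$.

\paragraph{(d) $\Rightarrow$ (a):}
Given a countably additive structure, let $Z_j$ be the set of strategies that
$j$ plays at states satisfying $\CCBR_j$. At such a state,
$B_j^*(\bigwedge_{l\ne j}\SRAT_l^k)$ holds for every $k$. By countable
additivity, so does $B_j^*(\bigwedge_{l\ne j}\CCBR_l)$. Lemma~\ref{lem:sound}
shows that $Z$ is self-supporting, so $Z\subseteq\NSD^\infty$.

\medskip
For the final claim, ``only if'' follows by using the type $(\sigma_i,k)$ in
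the construction above, and ``if'' follows from Lemma~\ref{lem:sound} by
induction on $k$.
\end{proof}

In a finite game, we need keep only the types of level $\infty$, and only the
states of $\Omega_j$ with $y$ constant and $m=0$. This leaves a finite
structure, so we recover the main theorem of \cite{HP}.

Without countable additivity, a player can be certain of each level of
rationality without being certain of their conjunction. This has exactly the
effect of stopping the deletion at $\omega$.

\begin{theorem}\label{thm:fa}
For every bounded game $\Gamma$ and profile $\vec\sigma$, the following are
equivalent, where beliefs need only be finitely additive:
\begin{enumerate}
\item[(a)] $\vec\sigma\in\NUD^\omega$;
\item[(b)] some strongly appropriate structure has a state where $\vec\sigma$
is played and $\CCBR$ holds;
\item[(c)] for each $i$, some appropriate structure has a state where $i$
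plays $\sigma_i$ and $\CCBR_i$ holds.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (b) implies (c). By Lemma~\ref{lem:sound} and induction on $k$,
player $i$ plays a strategy in $\NUD_i^k$ wherever $\SRAT_i^k$ holds, so (c)
implies (a).

\paragraph{(a) $\Rightarrow$ (b):}
Let $\lambda$ come from a nonprincipal ultrafilter. The types of $j$ are the
pairs $t=(\sigma,k)$ with $k\le\omega$ and $\sigma\in\NUD_j^k$. Again
$\hat t=\sigma$, and types of level $0$ have arbitrary conjectures.

For $k\ge1$, put $\ell(m)=k-1$ if $k$ is finite, and $\ell(m)=m$ if
$k=\omega$. In either case, $\sigma$ is not uniformly minimax dominated with
respect to $\NUD^{\ell(m)}$. In particular, $\NUD^{\ell(m)}_{-j}$ is nonempty.
Let $g(t,\sigma)_m$ be a profile of types of level $\ell(m)$ whose strategies
bring $u_j(\sigma,\cdot)$ within $2^{-m}$ of its supremum over
$\NUD^{\ell(m)}_{-j}$. For $\sigma'\ne\sigma$, choose $g(t,\sigma')_m$
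similarly, bringing $u_j(\sigma',\cdot)$ within $2^{-m}$ of its infimum. Then
\[
u_j\big(\sigma',\widehat{g(t,\sigma')_m}\big)\le
u_j\big(\sigma,\widehat{g(t,\sigma)_m}\big)+2^{1-m}.
\]
Integration with respect to $\lambda$ takes the limit along the ultrafilter,
so $V(t,\sigma')\le V(t,\sigma)$.

If $r\in\N$ and $k\ge r+1$, then $\ell(m)\ge r$ for all but finitely many $m$,
and hence with $\lambda$-probability $1$. By induction on $r$, every type of
$j$ of level at least $r$ is in $L_j^r$. Apply Lemma~\ref{lem:build}, and take
the state where each $j$ has type $(\sigma_j,\omega)$.
\end{proof}

\section{Characterizing CCBR in Borel Games}

A game is \emph{Borel} if $I$ is countable, each $\Sigma_i$ is a standard
Borel space, and each $u_i$ is Borel measurable. The definition of $\Phi$
alternates quantifiers over strategies, and this definition is iterated
transfinitely. So there is no evident bound on the length of a Borel game or
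on the complexity of $\NSD^\infty$. We now obtain sharp bounds on both.

Recall that a set is \emph{analytic} if it is a Borel image of a standard
Borel space, and \emph{coanalytic} if its complement is analytic. A map is
\emph{analytically measurable} if it is measurable with respect to the
$\sigma$-algebra generated by the analytic sets. We use two classical results,
in which $X$ and $X'$ are standard Borel spaces.
\begin{itemize}
\item \emph{Boundedness} \cite[Theorem 31.1]{Kechris}. If a Borel relation
$\prec$ on $X$ has no infinite descending sequence, then some countable
ordinal exceeds $\rank(x)=\sup\{\rank(x')+1:x'\prec x\}$ for all $x\in X$.
\item \emph{Jankov--von Neumann selection} \cite[Theorem 18.1]{Kechris}. A
Borel subset of $X\times X'$ that projects onto $X$ contains the graph of an
analytically measurable map from $X$ to $X'$.
\end{itemize}

\begin{theorem}\label{thm:borel}
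In every Borel game, $\NSD^\infty=\NSD^{\omega_1}$, and each $\NSD_i^\infty$
is analytic.
\end{theorem}

\begin{proof}
Write $Z^\alpha=\NSD^\alpha$ and $A_i^\alpha=A_i(Z^\alpha)$.

\paragraph{The thresholds stabilize below $\omega_1$.}
The sets $A_i^\alpha$, for $\alpha<\omega_1$, are decreasing and upward
closed. Each rational leaves them at most once, so from some countable stage
on they contain the same rationals. After that they can change at most once,
by losing their least element. Since $I$ is countable, there is a countable
ordinal $\gamma$ such that $A_i^\alpha=A_i^\gamma$ whenever $i\in I$ and
$\gamma\le\alpha<\omega_1$. Put $A_i=A_i^\gamma$.

\paragraph{Trees of justifications.}
A \emph{path} is a finite nonempty sequence of players in which consecutive
entries differ. A \emph{labeling} $x$ of a set of paths assigns a strategy
$x(p)\in\Sigma_l$ to each path $p$ in the set, where $l$ is the last entry of
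$p$. It is \emph{valid at $p$} if
\[
u_l\big(x(p),(x(pj))_{j\ne l}\big)\in A_l.
\]
Let $T_j$ be the set of labelings of all the paths starting with $j$ that are
valid at every such path. This is a Borel subset of a countable product of
standard Borel spaces. For $t\in T_j$, let $\hat t=t(j)$, and let
$Y_j=\{\hat t:t\in T_j\}$. The set $Y_j$ is analytic.

Removing the first entry of each longer path turns $t\in T_j$ into a profile
$t^-\in T_{-j}$ with $u_j(\hat t,\widehat{t^-})\in A_j$. Conversely, any
$\sigma\in\Sigma_j$ and $y\in T_{-j}$ with $u_j(\sigma,\hat y)\in A_j$ combine
to form an element of $T_j$. Thus
\begin{equation}\label{eq:Y}
Y_j=\{\sigma\in\Sigma_j:u_j(\sigma,\tau)\in A_j
\text{ for some }\tau\in Y_{-j}\}.
\end{equation}

\paragraph{Claim.}
\emph{If a Borel set $B\subseteq\Sigma_{-i}$ meets $Z^\alpha_{-i}$ for all
countable $\alpha\ge\gamma$, then it meets $Y_{-i}$.}

For $d\ge1$, consider the paths of length at most $d$ that do not start with
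$i$. Let $X_d$ be the set of labelings $x$ of these paths that are valid at
those of length less than $d$ and satisfy $(x(j))_{j\ne i}\in B$. The disjoint
union $X$ of the sets $X_d$ is standard Borel. Write $x'\prec x$ if, for some
$d$, $x\in X_d$ and $x'\in X_{d+1}$ extends $x$. This relation is Borel. The
union of an infinite descending sequence is a profile $y\in T_{-i}$ with
$\hat y\in B$, so it suffices to show that there is such a sequence.

Suppose that there is none. By boundedness, all ranks are less than some
countable $\rho$. We show, by induction on countable $\beta$, that
$\rank(x)\ge\beta$ whenever $x\in X_d$ and all the labels of paths of length
$d$ survive $\gamma+\beta$ rounds.

Let $\beta'<\beta$, and let $p$ be a path of length $d$ in the domain of $x$,
ending in $l$. Since $x(p)\in Z_l^{\gamma+\beta'+1}$, there is
$\tau\in Z_{-l}^{\gamma+\beta'}$ with
$u_l(x(p),\tau)\in A_l^{\gamma+\beta'}=A_l$. Label each path $pj$ with
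$\tau_j$. Doing this for every $p$ produces $x'\prec x$, and
$\rank(x')\ge\beta'$ by the induction hypothesis. Hence $\rank(x)>\beta'$ for
every $\beta'<\beta$, which completes the induction.

A point of $B\cap Z_{-i}^{\gamma+\rho}$ is now an element of $X_1$ of rank at
least $\rho$. This contradiction proves the claim.

\paragraph{The thresholds do not jump at $\omega_1$.}
Let $c\in A_i$ and $\sigma'\in\Sigma_i$. The Borel set
$\{\tau:u_i(\sigma',\tau)\le c\}$ meets $Z_{-i}^\alpha$ for all countable
$\alpha\ge\gamma$, because $c\in A_i^\alpha$. By the claim, it meets $Y_{-i}$.
Therefore
\begin{equation}\label{eq:A}
A_i\subseteq A_i(Y).
\end{equation}
By (\ref{eq:Y}) and (\ref{eq:A}), $Y$ is self-supporting, so
$Y\subseteq\NSD^\infty\subseteq Z^{\omega_1}$.

Finally, let $\sigma\in Z_i^{\omega_1}$. The Borel set
$\{\tau:u_i(\sigma,\tau)\in A_i\}$ meets $Z_{-i}^\alpha$ for all countable
$\alpha\ge\gamma$, because $\sigma\in Z_i^{\alpha+1}$. By the claim and
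(\ref{eq:Y}), $\sigma\in Y_i$. Thus $Y=\NSD^\infty=Z^{\omega_1}$.
\end{proof}

The structure used for Theorem~\ref{thm:main} was built by arbitrary choices.
In a Borel game, we can use the trees as types instead.

\begin{theorem}\label{thm:borelstructure}
Let $\Gamma$ be a Borel game with $\NSD^\infty\ne\emptyset$. There is a
strongly appropriate structure, in which all beliefs are point masses, such
that
\begin{enumerate}
\item[(a)] $(\Omega,\mathcal F)$ is standard Borel, and $\strat$, each
$\PR_i$, and each $f(\cdot,i,\sigma)$ are Borel;
\item[(b)] for each $i$, the map $(w,\sigma)\mapsto f(w,i,\sigma)$ is
analytically measurable;
\item[(c)] $\CCBR$ holds on a Borel set of states whose image under $\strat$
is $\NSD^\infty$.
\end{enumerate}
\end{theorem}

\begin{proof}
We keep the notation of the previous proof. Let $Q_j$ consist of the rationals
in $A_j$, together with the least element of $A_j$ if there is one. Every
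element of $A_j$ is greater than or equal to some element of $Q_j$. Enumerate
$Q_j$, and for $t\in T_j$ let $c(t)$ be the first element in the enumeration
that is at most $u_j(\hat t,\widehat{t^-})$. The map $t\mapsto c(t)$ is Borel
and takes countably many values.

For $c\in Q_j$, the Borel set
$\{(\sigma,y)\in\Sigma_j\times T_{-j}:u_j(\sigma,\hat y)\le c\}$ projects onto
$\Sigma_j$, by (\ref{eq:A}). Let $h_{j,c}:\Sigma_j\to T_{-j}$ be an
analytically measurable selection from it. Take $\lambda=\delta_0$, and let
$g(t,\sigma)$ be the constant sequence with value $t^-$ if $\sigma=\hat t$,
and with value $h_{j,c(t)}(\sigma)$ otherwise. For $\sigma\ne\hat t$, we have
$V(t,\sigma)\le c(t)\le V(t,\hat t)$. Hence $L_j^k=T_j$ for all $k$.

Form the structure of Lemma~\ref{lem:build}, but give $\Omega$ its Borel
$\sigma$-algebra. It is a countable disjoint union of standard Borel spaces.
The map $t\mapsto g(t,\hat t)$ is Borel, so each player's record is a Borel
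function of the state. Hence so are her strategy and her beliefs. For fixed
$\sigma$, the map $t\mapsto g(t,\sigma)$ is Borel, and so $f(\cdot,j,\sigma)$
is Borel. This proves (a). Since singletons are Borel, the proof of
Lemma~\ref{lem:build} applies unchanged.

On each of countably many Borel pieces of $T_j\times\Sigma_j$, the value of
$g$ is given either by a Borel map or by one of the maps $h_{j,c}$. This
proves (b). For (c), take the set $T\subseteq\Omega$.
\end{proof}

Theorem~\ref{thm:borel} cannot be improved, even for continuous payoffs. It
also fails for payoffs just beyond Borel.

\begin{example}
In Example~\ref{ex:relation}, let $X$ be the Polish space of pairs $(S,p)$,
where $S$ is a tree of finite sequences of natural numbers and $p\in S$. Let
$(S,p)\,R\,(S,p')$ hold when $p'$ extends $p$ by one entry. The set $R$ is
closed. Let $x$ pay $-\min\{1,\mathrm{dist}((x,y),R)\}$ against $y\in X$, and
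$-1$ against the isolated point $*$. The payoffs are bounded and continuous.

Well-founded trees have arbitrarily large countable ranks, so the length is
$\omega_1$. The strategy $(S,\emptyset)$ survives iff $S$ has an infinite
branch. The set of such trees is not Borel \cite[Theorem 27.1]{Kechris}, so
neither is $\NSD_i^\infty$.

Now replace all negative payoffs by $-1$, and add to $X$ a point that is
related to exactly the pairs $(S,\emptyset)$ with $S$ well founded. The new
strategy is deleted in round $\omega_1+1$. Yet each utility function is, up to
an additive constant, the indicator of a coanalytic set.
\end{example}

Nor can ``analytically measurable'' be replaced by ``Borel'' in
Theorem~\ref{thm:borelstructure}(b).

\begin{example}\label{ex:joint}
There are disjoint coanalytic sets $C_0,C_1\subseteq\R$ such that no Borel set
contains $C_0$ and is disjoint from $C_1$ \cite[Section 35]{Kechris}. For
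$b=0,1$, let $F_b\subseteq\R^2$ be a Borel set with projection
$\R\setminus C_b$. Let $\Sigma_1=\R\cup\{*\}$, $\Sigma_2=\{0,1\}\times\R$, and
$u_2=0$. Strategy $*$ always pays $0$. Strategy $x$ pays $0$ against $(b,y)$
if $(x,y)\in F_b$, and $1$ otherwise. Since $C_0\cap C_1=\emptyset$, every $x$
can be held to $0$, so nothing is deleted.

Suppose that player 1 plays $*$ and is rational at a state $w$ of a countably
additive standard Borel structure, where $\strat$ and $f(\cdot,1,\cdot)$ are
Borel. Let $q(x)$ be the probability that $\PR^c_{1,x}(w)$ assigns to $b=1$.
By Fubini's theorem, $q$ is Borel. Rationality requires $\PR^c_{1,x}(w)$ to be
certain that $(x,y)\in F_b$. So $q=1$ on $C_0$ and $q=0$ on $C_1$, a
contradiction.
\end{example}

\section{Compact Games and Mixed Strategies}

In an infinite game, every strategy may be deleted. Compactness and upper
semicontinuity prevent this. Some care is needed, since the sets $\NSD^\alpha$
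need not be closed.

\begin{theorem}\label{thm:compact}
Suppose that each $\Sigma_i$ is compact Hausdorff and each $u_i$ is upper
semicontinuous on $\Sigma$. Then $\NSD^\infty\ne\emptyset$. If each $u_i$ is
continuous, then $\NSD^\infty=\NSD^\omega=\NUD^\omega$, and this set is
compact.
\end{theorem}

\begin{proof}
Write $Z^\alpha=\NSD^\alpha$ and $A_i^\alpha=A_i(Z^\alpha)$. We show by
induction that $Z^\alpha\ne\emptyset$.

\paragraph{Successor stages.}
Suppose that $Z^\alpha\ne\emptyset$. Call $\sigma\in\Sigma_i$ \emph{secure at
$\alpha$} if $u_i(\sigma,\tau)\in A_i^\alpha$ for all $\tau\in Z^\alpha_{-i}$.
A secure strategy belongs to $Z_i^{\alpha+1}$, so it suffices to find one.

The function $\sigma\mapsto\inf_{\tau\in Z^\alpha_{-i}}u_i(\sigma,\tau)$ is
upper semicontinuous, and so attains a maximum $v\in[-\infty,\infty)$. Every
real $c>v$ is in $A_i^\alpha$. If $v=-\infty$ or $v\in A_i^\alpha$, any
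maximizer is secure. Otherwise, by the definition of $A_i^\alpha$, some
strategy pays more than $v$ against every $\tau\in Z^\alpha_{-i}$, and that
strategy is secure.

\paragraph{Limit stages.}
Let $\eta$ be a limit ordinal with $Z^\alpha\ne\emptyset$ for all
$\alpha<\eta$. A strategy that is secure at one stage remains secure for as
long as $A_i^\alpha$ does not change. So we can choose $\sigma_i^\alpha$
secure at $\alpha$, for $\alpha<\eta$, in such a way that it depends only on
$i$ and the set $A_i^\alpha$. Then $\vec\sigma^\alpha\in Z^\alpha$ and
$u_i(\vec\sigma^\alpha)\in A_i^\alpha$. Let $\vec\sigma$ be a cluster point of
the net $(\vec\sigma^\alpha)_{\alpha<\eta}$.

We show by induction that $\vec\sigma\in Z^\beta$ for all $\beta\le\eta$. It
suffices to prove that if $\beta<\eta$ and $\vec\sigma\in Z^\beta$, then
$u_i(\vec\sigma)\in A_i^\beta$ for each $i$. If $A_i^\alpha=A_i^\beta$ for all
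$\alpha\in[\beta,\eta)$, then $\sigma_i=\sigma_i^\beta$, which is secure at
$\beta$, and we are done. Otherwise, choose $\alpha\in(\beta,\eta)$ and
$c\in A_i^\beta\setminus A_i^\alpha$. For all $\alpha'\in[\alpha,\eta)$, we
have $u_i(\vec\sigma^{\alpha'})\in A_i^\alpha\subseteq(c,\infty)$. By upper
semicontinuity $u_i(\vec\sigma)\ge c$, so $u_i(\vec\sigma)\in A_i^\beta$.

\paragraph{Continuous payoffs.}
For a nonempty compact $Z$, put
$v_i=\max_{\sigma'\in\Sigma_i}\min_{\tau\in Z_{-i}}u_i(\sigma',\tau)$. Then
\begin{equation}\label{eq:compact}
\Phi_i(Z)=\Big\{\sigma:\max_{\tau\in Z_{-i}}u_i(\sigma,\tau)\ge v_i\Big\}.
\end{equation}
This set is compact, and the two notions of domination agree with respect to
$Z$. Hence $Z^k=\NUD^k$ is compact for all $k\le\omega$. Given
$\sigma\in Z_i^\omega$ and $\sigma'\in\Sigma_i$, the sets
\[
\{(\tau,\tau')\in Z^k_{-i}\times Z^k_{-i}:
u_i(\sigma,\tau)\ge u_i(\sigma',\tau')\}\qquad(k\in\N)
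\]
are nonempty, compact, and decreasing, so they have a common point. By
(\ref{eq:compact}), $Z^\omega$ is self-supporting.
\end{proof}

The existence result depends on translucency.

\begin{example}
Consider the symmetric two-player game on the one-point compactification
$\N\cup\{\infty\}$ in which, writing a player's own strategy first,
$u(y+1,y)=1$ for $y\in\N$, $u(\infty,\infty)=1$, $u(0,\infty)=2$, and all
other payoffs are $0$. The payoffs are upper semicontinuous. In the ordinary
sense, $\infty$ is not a best response to any countably additive belief, and
$k$ is not a best response to any such belief on $\{k,k+1,\ldots\}$. So no
strategy is rationalizable.
\end{example}

Halpern and Pass point out that their characterization requires the dominating
strategy to be pure. We can now treat players who really can choose mixed
strategies, and whose opponents may react to the mixture but not to its
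realization. Let $\Gamma$ be a finite game with $m_j=|\Sigma_j|$, and let
$\overline\Gamma$ be its mixed extension.

Deletion in $\overline\Gamma$ need not end after finitely many rounds. Indeed,
the game in the introduction, without copying, is the mixed extension of a
$2\times2$ game. Nevertheless, the outcome always has a finite certificate.

\begin{theorem}\label{thm:mixed}
For a mixed strategy profile $\vec x$ of a finite game $\Gamma$, the following
are equivalent:
\begin{enumerate}
\item[(a)] $\vec x$ is played at a state satisfying $\CCBR$ in some structure
appropriate for $\overline\Gamma$ (with or without countable additivity);
\item[(b)] $\vec x$ survives $\omega$ rounds of deletion in $\overline\Gamma$;
\item[(c)] $\overline\Gamma$ has a self-supporting family $P$ such that, for
each $j$, $P_j$ consists of $x_j$ and at most $m_j^2$ mixtures of at most two
pure strategies.
\end{enumerate}
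Consequently, the set of such profiles is semialgebraic. If the payoffs are
rational, a quantifier-free description of it can be computed.
\end{theorem}

\begin{proof}
Theorems~\ref{thm:main}, \ref{thm:fa}, and~\ref{thm:compact} show that (a) and
(b) are equivalent, and that (c) implies both.

\paragraph{(b) $\Rightarrow$ (c):}
Let $Z$ be the compact family $\NSD^\infty$ of $\overline\Gamma$. By
(\ref{eq:compact}),
\[
Z_j=\bigcup_{y\in Z_{-j}}\{x:u_j(x,y)\ge v_j\}.
\]
Each nonempty set in this union is obtained from the simplex of $j$'s mixed
strategies by imposing one linear inequality. So each of its vertices lies on
a segment $[a,b]$ joining two pure strategies, possibly equal.

For each such segment that meets $Z_j$, put into $P_j$ the first and last
points of the compact set $Z_j\cap[a,b]$. This gives at most
$2\binom{m_j}{2}+m_j=m_j^2$ points. Add $x_j$. Then
$P_j\subseteq Z_j\subseteq\mathrm{conv}(P_j)$. Since utilities are
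multilinear, for each mixed strategy $x$ of player $i$, the function
$u_i(x,\cdot)$ has the same maximum and minimum on $P_{-i}$ as on $Z_{-i}$.
Hence $\Phi(P)=\Phi(Z)=Z\supseteq P$.

\medskip
Condition (c) quantifies over a bounded number of points, and being
self-supporting is a first-order condition on those points over the ordered
field of reals. The last two assertions follow from the Tarski--Seidenberg
quantifier elimination theorem.
\end{proof}

\section{Discussion}

We have characterized CCBR in arbitrary games. For Borel games, the deletion
procedure obeys the same ordinal bound that Arieli obtained for opaque players
with continuous payoffs.

It is natural to ask whether the results on Borel games extend to players who
are only partly translucent. Halpern and Pass define an
\emph{$\epsilon$-counterfactual structure} to be one in which a player's
actual and counterfactual beliefs about the others' strategies and beliefs are
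always within $\epsilon$ in total variation distance. The structures
considered so far correspond to $\epsilon=1$. This is the only value for which
the strategies consistent with CCBR must form an analytic set. The obstruction
is of the kind found by Zoble \cite{Zoble} for opaque players.

\begin{proposition}
There is a bounded two-player Borel game in which, for every
$\epsilon\in[0,1)$, the set of strategies of player 1 consistent with $\CCBR$
in countably additive $\epsilon$-counterfactual structures is not analytic.
\end{proposition}

\begin{proof}
Let $C\subseteq\R^2$ be a Borel set whose projection $D$ is not Borel. By
Souslin's theorem, $\R\setminus D$ is not analytic. Let
$\Sigma_1=\{0,1\}\times\R$, $\Sigma_2=\R$, and $u_2=0$. Against $z$, strategy
$(0,x)$ pays $0$ if $z=x$ and $-1$ otherwise, while $(1,y)$ pays $1$ if
$(z,y)\in C$ and $0$ otherwise. It suffices to show that $(0,x)$ is consistent
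with $\CCBR$ iff $x\notin D$.

Player 1 can guarantee $0$, so if she rationally plays $(0,x)$, she is certain
that $z=x$ and expects $0$. If $(x,y)\in C$ for some $y$, she expects at least
$1-\epsilon>0$ from switching to $(1,y)$. Hence $x\notin D$.

Conversely, suppose that $x\notin D$. Let $\Omega=\Sigma$, and let $f$ change
only the strategy of the player who switches. At each state, let each player
be certain of her own strategy, let player 1 be certain that player 2 plays
$x$, and let player 2 be certain that player 1 plays $(0,x)$. This is a
$0$-counterfactual structure. By induction on $k$, $\SRAT_2^k$ holds
everywhere, and $\SRAT_1^k$ holds wherever $(0,x)$ is played.
\end{proof}

Two questions remain open. First, Example~\ref{ex:joint} shows that requiring
the closest-state function to be jointly Borel gives a strictly smaller
solution set, which we have not characterized. Second,
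Theorem~\ref{thm:mixed} shows that CCBR in mixed strategies is decidable, but
we do not know whether it can be decided in polynomial time, even for two
players.

\end{document}
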